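\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{Formality for the configuration spaces of a closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 AMS Classification Primary: 55R80, 55P62; Secondary: 55S30, 20C30.}

\begin{abstract}
The configuration space of $n\geq 3$ ordered points of a closed oriented manifold is formal if and only if the manifold is a rational homology sphere. In particular, for a smooth complex projective variety $X$, the Kri\v{z} model $E(X,n)$ is formal exactly when $n\leq 2$ or $X=\C P^1$.
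\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected oriented smooth manifold without boundary, of real dimension $m\geq 2$, whose rational cohomology $H^*(M)$ is finite dimensional. Removing all the diagonals from $M^n$ leaves the configuration space
$$F(M,n)=\{(y_1,\ldots,y_n)\in M^n\mid y_i\neq y_j \mbox{ whenever } i\neq j\}.$$
A space is \emph{formal} if its algebra of rational polynomial forms is joined to its cohomology by quasi-isomorphisms of commutative differential graded algebras. The problem considered here is to decide which configuration spaces are formal.

We first recall the algebra attached to $F(M,n)$. Write $p_i$ and $p_{ij}$ for the projections of $M^n$, or of $F(M,n)$, to $M$ and to $M^2$. Let $\Delta\in H^m(M^2)$ be the diagonal class and put $\Delta_{ij}=p_{ij}^*(\Delta)$. The \emph{Kri\v{z} algebra} $E(M,n)$ is generated over $H^*(M)^{\otimes n}$ by elements $G_{ij}$ ($i\neq j$) of degree $m-1$, subject to
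$$\begin{array}{ll}
G_{ji}=(-1)^mG_{ij}, & p_i^*(x)G_{ij}=p_j^*(x)G_{ij},\\[2pt]
G_{ij}^2=0, & G_{ij}G_{jk}+G_{jk}G_{ki}+G_{ki}G_{ij}=0.
\end{array}$$
Its differential vanishes on $H^*(M)^{\otimes n}$, and $dG_{ij}=\Delta_{ij}$. The monomials of total degree $k$ with $q$ factors $G_{ij}$ span the component $E^k_q(M,n)$.

By Cohen--Taylor \cite{CT} and Totaro \cite{To}, $(E(M,n),d)$ is the initial term, with its first differential, of the Leray spectral sequence of $F(M,n)\subset M^n$. This spectral sequence converges to $H^*(F(M,n))$, it is equivariant for the symmetric group $\Sy_n$, and it is natural for open embeddings. Its line $q=0$ abuts to the subalgebra
$$R^*(M,n)=\mathrm{Im}\big(H^*(M^n)\to H^*(F(M,n))\big).$$
For a smooth complex projective variety $X$, Kri\v{z} \cite{Kr}, building on \cite{FM}, proved that $E(X,n)$ is a rational model of $F(X,n)$. Idrissi \cite{Id} and Campos--Willwacher \cite{CW} found real models for the configuration spaces of simply connected closed manifolds.

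The spaces $F(\R^m,n)$ are formal, by Arnold \cite{Ar} for $m=2$ and by Kontsevich \cite{Ko} and Lambrechts--Voli\'{c} \cite{LV} in general. Projective varieties are formal too \cite{DGMS}, but their configuration spaces need not be. Bezrukavnikov \cite{Bz} computed the minimal models in the case of curves, and three points on an elliptic curve already give a non-formal space; see \cite{BMPP} for $1$-formality in this setting. Lambrechts and Stanley \cite{LS} studied the question for simply connected manifolds, in particular for two points on a $2$-connected manifold. As far as we know, no general answer was available for $n\geq3$, even for the complex projective spaces. We obtain the answer for all closed oriented manifolds, with no assumption on the fundamental group or on the formality of $M$.

\begin{theorem}\label{main}
Let $M$ be closed and $n\geq 3$. Then $F(M,n)$ is formal if and only if $H^*(M)\cong H^*(S^m)$.
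\end{theorem}

By Poincar\'{e} duality, a closed $M$ fails to be a rational homology sphere exactly when
\begin{itemize}
\item[$(*)$] for some $0<i<m$, the intersection pairing $H_i(M)\otimes H_{m-i}(M)\to\Q$ is not zero.
\end{itemize}
The negative part of Theorem \ref{main} has a more precise form, which also covers open manifolds.

\begin{theorem}\label{nonformal}
Suppose that $M$ satisfies $(*)$. Let $n\geq 3$ if $M$ is closed, and $n\geq 2$ otherwise. Then $F(M,n)$ has a cohomology class of positive degree at most $3m-2$ which is indecomposable in the cohomology algebra, but is represented by a decomposable cocycle of the minimal model. In particular, $F(M,n)$ is not formal.
\end{theorem}

Our starting point is the paper \cite{AAB} of Ashraf, Azam and Berceanu. They split the Kri\v{z} model into $\Sy_n$-submodules indexed by the types of marked forests, and they test the differential on these by the Schur lemma. They find that the first differential is injective unless $X=\C P^1$. They also use multiplication by top classes to reduce $d$ to the acyclic differential $G_{ij}\mapsto 1$ of the Arnold algebra. Formality is not considered in \cite{AAB}, but the exceptional case found there turns out to be the only formal one.

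In Section \ref{sec2} we recall the properties of the space $N^*(Y)\subset H^+(Y)$ of classes having a decomposable representative in the minimal model of $Y$. In Section \ref{sec3} we apply the ideas of \cite{AAB} to the line $q=1$. One outcome is the following.

\begin{prop}\label{new}
Let $n\geq 3$ if $M$ is closed, and $n\geq2$ otherwise. Then $R^k(M,n)\neq H^k(F(M,n))$ for some $k\leq 3m-2$.
\end{prop}

In Section \ref{sec4} we show that the new classes are invisible to the generators of the minimal model.

\begin{prop}\label{hidden}
Under the hypotheses of Theorem \ref{nonformal}, for every $k>0$,
$$H^k(F(M,n))=R^k(M,n)+N^k(F(M,n)).$$
\end{prop}

Theorem \ref{nonformal} follows at once from these two propositions. In Section \ref{sec5} we treat rational homology spheres and configurations of two points. This gives the following complete lists.

\begin{cor}\label{lists}
a) Let $X$ be a connected smooth complex projective variety of positive dimension. Then $F(X,n)$ is formal if and only if $n\leq 2$ or $X=\C P^1$.

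b) Let $M$ be closed and simply connected. Then $F(M,n)$ is formal if and only if $M$ is a rational homology sphere, or $n\leq 2$ and $M$ is formal.
\end{cor}

In the last section we write the obstruction for $F(\C P^2,3)$ as a triple Massey product.

We do not treat non-orientable manifolds, or open manifolds which do not satisfy $(*)$. Coefficients are rational unless another field is indicated, $|x|$ is the degree of $x$, and $H^+$ is the cohomology in positive degrees. For $M$ closed, $w\in H^m(M)$ is the orientation class.

\section{Cohomology classes in the minimal model}\label{sec2}

Let $Y$ be a path connected space, not necessarily simply connected, and let $(\Lambda V_Y,d)$ be its minimal Sullivan model; see \cite{BG}, \cite{Ha}, \cite{FHT}. Thus $V_Y=V_Y^{\geq1}$, and all coboundaries lie in the space $\Lambda^{\geq2}V_Y$ of decomposable elements.

\begin{defn}
The map $\sigma:H^+(Y)\to V_Y$ sends the class of a cocycle to its linear part. We put $N^*(Y)=\ker\sigma$.
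\end{defn}

Every continuous map $f:Z\to Y$ has a representative $\Lambda V_Y\to\Lambda V_Z$, and this preserves decomposable elements. Hence $N^*(Y)$ does not depend on the model, and $f^*N^*(Y)\subset N^*(Z)$. In particular, $N^*(F(M,n))$ is an $\Sy_n$-submodule. We use three standard facts.

\smallskip
(S1) A pointed map $f:Z\to Y$ induces a linear map $f^\sharp:V_Y\to V_Z$, the linear part of a pointed representative. This is functorial, and $\sigma f^*=f^\sharp\sigma$. The space $V_Y$ is the cohomology of the complex of indecomposables of any Sullivan model of $Y$ \cite{BG}.

\smallskip
(S2) Let $F\to Y\to B$ be a fibre bundle of path connected pointed spaces. Suppose that $H^*(F)$ is finite dimensional and that $\pi_1(B)$ acts unipotently on it. Then
$$V_B\longrightarrow V_Y\longrightarrow V_F$$
is exact. Indeed, the fibre of a relative Sullivan model of $Y\to B$ is then a model of $F$ \cite[Theorem 20.3]{Ha}, and the indecomposables of the three algebras form a short exact sequence of complexes.

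\smallskip
(S3) For a path connected space with cohomology of finite type, formality over a field of characteristic zero is equivalent to formality over $\Q$ \cite{HS}.

\smallskip
The next lemma is classical; compare \cite{DGMS}, \cite{HS}.

\begin{lem}\label{crit}
Let $Z$ be path connected and formal.

a) $N^*(Z)\subset H^+(Z)\cdot H^+(Z)$.

b) Let $f:Z\to Y$ be a map to a path connected space with cohomology of finite type, and let $K$ be a field of characteristic zero. Suppose that there is a morphism of graded commutative algebras $\rho:H^*(Z;K)\to C$ such that $\rho f^*$ is an isomorphism. Then $Y$ is formal.
\end{lem}
\begin{proof}
Formality gives a morphism $\psi:(\Lambda V_Z,d)\to (H^*(Z),0)$ inducing the identity in cohomology. It sends $\Lambda^{\geq2}V_Z$ into $H^+(Z)\cdot H^+(Z)$, which proves a). For b), compose a representative of $f$ with $\psi$ and $\rho$. The result is a quasi-isomorphism $\Lambda V_Y\otimes K\to (C,0)$, and (S3) applies.
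\end{proof}

Choose a complete Riemannian metric on $M$, and let $\pi:SM\to M$ be the bundle of unit tangent vectors. We need to know $N^*(SM)$, and here one degree may behave differently from the others.

\begin{defn}
Let $M$ be closed. The degree $k$ is \emph{exceptional} if $H^*(M)=\Q[x]/(x^{h+1})$ with $h\geq2$, and $k=m-1+|x|$. In this case $|x|$ and $m=h|x|$ are even.
\end{defn}

Cohomology algebras with one generator are also the exception in the theorem of Halperin and Lemaire \cite{HL} on the inertness of the top cell. The following lemma is an elementary relative of that theorem.

\begin{lem}\label{sphere}
Let $M$ be closed, with property $(*)$ and with $\chi(M)\neq0$. Then $\pi^\sharp:V_M\to V_{SM}$ is injective. If $k>0$ is not exceptional, then
$$H^k(SM)=\pi^*H^k(M)+N^k(SM).$$
If $k$ is exceptional, then $\dim H^k(SM)=1$.
\end{lem}
\begin{proof}
The dimension $m$ is even. Put $V=V_M$. A model of $SM$ is $\Lambda V\otimes\Lambda(t)$, where $|t|=m-1$ and $dt=\omega$ represents the Euler class $\chi(M)w$. By $(*)$, $w$ is a product of two classes of positive degree, so $\omega\in\Lambda^{\geq2}V$. The model is therefore minimal, and $\pi^\sharp$ is the inclusion $V\subset V\oplus\Q t$.

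Let $ta+b$ be a cocycle of degree $k$, with $a,b\in\Lambda V$. Then $da=0$ and $db=-\omega a$. If $a$ is a scalar, then $a=0$ because $[\omega]\neq0$, and the class comes from $M$. Suppose that $|a|>0$. It is enough to find $b'\in\Lambda^{\geq2}V$ with $db'=\omega a$. Indeed, in that case
$$ta+b=(ta-b')+(b+b')$$
is the sum of a decomposable cocycle and a cocycle of $\Lambda V$.

If $a=d\eta$, take $b'=\omega\eta$. Next, assume that $[a]\neq0$ and that the ideal generated by $[a]$ is smaller than $H^+(M)$. Choose a homogeneous class $[\xi]\in H^+(M)$ outside this ideal. For the Poincar\'{e} pairing, the orthogonal complement of the ideal is the annihilator of $[a]$. So there is a homogeneous class $[\xi']$ with
$$[\xi'][a]=0,\qquad [\xi][\xi']=[\omega].$$
The first equation forces $|\xi'|>0$. Write $\xi'a=d\eta$ and $\omega=\xi\xi'+d\theta$. Both $\eta$ and $\theta$ have positive degree, and we can take $b'=(-1)^{|\xi|}\xi\eta+\theta a$.

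Finally, if $[a]$ generates the ideal $H^+(M)$, then it generates the algebra $H^*(M)$. By $(*)$ we have $[a]^2\neq0$, so $k=m-1+|a|$ is exceptional. In an exceptional degree the Gysin sequence gives $H^k(SM)\cong H^{|x|}(M)\cong\Q$.
\end{proof}

\section{The $\Sy_n$-module $E^k_1(M,n)$}\label{sec3}

We begin at the left end of the line $q=1$. For projective manifolds the injectivity in the next statement is proved in \cite[Section 4]{AAB}.

\begin{prop}\label{left}
If $M$ satisfies $(*)$, then $d:E_1^{m-1}(M,n)\to E_0^m(M,n)$ is injective, and $H^{m-1}(F(M,n))=R^{m-1}(M,n)$.
\end{prop}
\begin{proof}
The value of $\Delta$ on a cross product of homology classes is their intersection number, up to sign. So $(*)$ says that $\Delta$ has a non-zero component in $H^+(M)\otimes H^+(M)$. For $i<j$, consider the K\"{u}nneth summand of $H^*(M^n)$ with $H^+(M)$ in positions $i,j$ and $H^0(M)$ elsewhere. Among the classes $\Delta_{ab}$, $a<b$, only $\Delta_{ij}$ has a non-zero component in this summand. These classes are therefore linearly independent. The second assertion follows, because $E_0^{m-1}$ and $E_1^{m-1}$ are the only terms of total degree $m-1$.
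\end{proof}

The decomposition into types takes care of the exceptional degree.

\begin{prop}\label{types}
If $k$ is exceptional and $n\geq3$, then the $\Sy_n$-module $H^k(F(M,n))$ has no one-dimensional quotient.
\end{prop}
\begin{proof}
We have $H^*(M)=\Q[x]/(x^{h+1})$ with $h\geq 2$. Put $x_i=p_i^*(x)$. The degree $k$ is odd and smaller than $3(m-1)$, so $E_q^k=0$ for $q\neq1$. Hence $H^k(F(M,n))$ is a subquotient of the kernel of $d$ on $E_1^k$. By complete reducibility, it suffices to show that this kernel contains neither the sign representation nor the trivial one.

A monomial of $E_1^k$ corresponds to a forest with a single edge, one of whose components is marked by $x$. There are two types: $x_iG_{ij}=x_jG_{ij}$, where the edge is marked, and $x_lG_{ij}$ with $l\neq i,j$, where an isolated vertex is marked. These monomials form a basis. Since $m$ is even, $\Sy_n$ permutes them without signs, transitively on each type:
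$$E_1^k\cong \mathrm{Ind}_{\Sy_2\times\Sy_{n-2}}^{\Sy_n}\Q\ \oplus\ \mathrm{Ind}_{\Sy_2\times\Sy_1\times\Sy_{n-3}}^{\Sy_n}\Q .$$
Both subgroups contain a transposition, so the sign representation does not occur. The invariants are spanned by
\begin{equation}\label{inv}
\alpha=\sum_{i<j}x_iG_{ij},\qquad \beta=\sum_{i<j}\ \sum_{l\neq i,j}x_lG_{ij}.
\end{equation}
We have $\Delta_{ij}=c\sum_{a=0}^hx_i^ax_j^{h-a}$ for a constant $c\neq0$. The element $d\alpha$ contains $x_1^hx_2$ with coefficient $c$, and each of its monomials involves at most two variables. The element $d\beta$ contains $x_1^{h-1}x_2x_3$ with a positive multiple of $c$ as coefficient. This monomial involves three variables, because $h\geq2$. Thus $d\alpha$ and $d\beta$ are linearly independent, and $d$ is injective on the invariants.
\end{proof}

The acyclic subcomplexes of \cite{AAB} come from the identity $p_i^*(w)\Delta_{ij}=\pm p_i^*(w)p_j^*(w)$. We use the same identity with $p_i^*(w)$ replaced by a class of maximal degree which survives on the configuration space.

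\begin{proof}[Proof of Proposition \ref{new}]
Put $Y'=F(M,n-1)$. The space $F(M,n)$ is the complement in $Y'\times M$ of the graphs of $p_1,\ldots,p_{n-1}$. These graphs are disjoint closed submanifolds, diffeomorphic to $Y'$, with dual classes $\Delta_{in}$. The Gysin sequence reads
$$H^k(Y'\times M)\to H^k(F(M,n))\to\bigoplus_{i=1}^{n-1}H^{k-m+1}(Y')\stackrel{\delta}{\to}H^{k+1}(Y'\times M),$$
where $\delta(u_1,\ldots,u_{n-1})=\sum_i (u_i\otimes1)\Delta_{in}$. The image of the first map contains $R^k(M,n)$. It is therefore enough to find a non-zero element of $\ker\delta$ of degree at most $2m-1$.

Let $M$ be closed and $n\geq3$. Choose a non-zero element $u$ of maximal degree in the subalgebra of $H^*(Y')$ generated by $p_1^*H^*(M)$ and $p_2^*H^*(M)$. On $Y'$ we have $p_1^*(w)p_2^*(w)=\pm p_1^*(w)\Delta_{12}=0$, so $|u|\leq 2m-1$. By maximality, $u$ annihilates $p_1^*H^+(M)$ and $p_2^*H^+(M)$. Since $\Delta\equiv\pm1\otimes w$ modulo $H^+(M)\otimes H^*(M)$, we get
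$$(u\otimes1)\Delta_{1n}=(u\otimes1)\Delta_{2n}=\pm u\otimes w.$$
Hence $(u,-u,0,\ldots,0)\in\ker\delta$.

If $M$ is not closed, then $H^m(M)=0$ and $\Delta\in H^+(M)\otimes H^+(M)$. Choose $u\neq0$ of maximal degree in $p_1^*H^*(M)\subset H^*(Y')$. Then $|u|<m$ and $(u,0,\ldots,0)\in\ker\delta$.
\end{proof}

\section{Proofs of Proposition \ref{hidden} and Theorem \ref{nonformal}}\label{sec4}

In this section the hypotheses of Theorem \ref{nonformal} are in force. We write $Y=F(M,n)$ and $R^*=R^*(M,n)$. Choose a continuous function $\varepsilon>0$ on $M$ such that $n\varepsilon$ is smaller than the injectivity radius at every point. Placing the points along a short geodesic defines a map
$$s:SM\to Y,\qquad s(v)=\big(\pi(v),\exp(\varepsilon v),\ldots,\exp((n-1)\varepsilon v)\big),$$
with $p_1s=\pi$. If $M$ is open, or closed with $\chi(M)=0$, we also fix a unit vector field $\nu:M\to SM$.

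Choose a base point $v_0\in SM$, lying in the image of $\nu$ when $\nu$ is given. The base point of $Y$ is $s(v_0)=(y_1,\ldots,y_n)$, and that of $M$ is $y_1$. Let $M_i=M\setminus\{y_j\mid j\neq i\}$, with base point $y_i$. Moving the $i$-th point while the others stay fixed gives a pointed map $\iota_i:M_i\to Y$.

\begin{lem}\label{restrict}
For every $z\in H^k(Y)$, $k>0$, there is $r\in R^k$ such that $\iota_i^*(z-r)=0$ for all $i$.
\end{lem}
\begin{proof}
If $k=m-1$, take $r=z$, by Proposition \ref{left}. Otherwise $H^{k+1}(M,M_i)=0$, so $\iota_i^*z$ extends to a class $a_i\in H^k(M)$. The map $p_j\iota_i$ is constant for $j\neq i$, and it is the inclusion for $j=i$. So $r=\sum_ip_i^*(a_i)$ has the required property.
\end{proof}

Next we descend along the fibrations of Fadell and Neuwirth \cite{FN}. These fibrations were used in \cite{FT} and \cite{CG} to study the loop space homology of $F(M,n)$.

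\begin{lem}\label{descend}
If $u\in V_Y$ and $\iota_i^\sharp u=0$ for $i=2,\ldots,n$, then $u\in p_1^\sharp V_M$.
\end{lem}
\begin{proof}
Let $f_i:Y\to F(M,i)$ keep the first $i$ points. We show by descending induction on $i$ that $u$ lies in the image of $f_i^\sharp$. This is clear for $i=n$. Suppose that $u=f_i^\sharp u_i$ with $i\geq2$, and consider the bundle
$$L=M\setminus\{y_1,\ldots,y_{i-1}\}\stackrel{\kappa}{\longrightarrow}F(M,i)\longrightarrow F(M,i-1).$$
It is a subbundle of the trivial bundle with fibre $M$. Hence the sequence
$$H^*(M)\to H^*(L)\to H^{*+1}(M,L)$$
is equivariant for the monodromy, which is trivial on the first term. The monodromy is also trivial on the last term, because the points are ordered and $M$ is oriented. Thus it is unipotent on $H^*(L)$, and (S2) applies.

We have $f_i\iota_i=\kappa j$, where $j:M_i\to L$ is the inclusion. So $j^\sharp\kappa^\sharp u_i=\iota_i^\sharp u=0$. Since $m\geq2$, there is a closed coordinate disc $D\subset M$ centred at $y_1$ which contains $y_{i+1},\ldots,y_n$ in its interior and misses $y_2,\ldots,y_i$. The space $L\setminus \mathrm{int}\,D$ is a strong deformation retract of $L$, it contains the base point $y_i$, and it is contained in $M_i$. Therefore $j$ has a pointed right homotopy inverse, and $j^\sharp$ is injective. It follows that $\kappa^\sharp u_i=0$. By (S2), $u_i$ comes from $V_{F(M,i-1)}$.
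\end{proof}

\begin{proof}[Proof of Proposition \ref{hidden}]
Let $z\in H^k(Y)$. By Lemma \ref{restrict} we may assume that $\iota_i^*z=0$ for all $i$. Then $\iota_i^\sharp\sigma(z)=0$, and Lemma \ref{descend} gives
$$\sigma(z)=p_1^\sharp u\quad\mbox{for some } u\in V_M.$$
Applying $s^\sharp$, we obtain
\begin{equation}\label{test}
\sigma(s^*z)=\pi^\sharp u.
\end{equation}
It is enough to find $a\in H^k(M)$ with $u=\sigma(a)$, because then $z-p_1^*(a)\in N^k(Y)$.

If the vector field $\nu$ is given, apply $\nu^\sharp$ to (\ref{test}). As $\pi\nu$ is the identity, $u=\sigma(\nu^*s^*z)$.

Otherwise $M$ is closed with $\chi(M)\neq0$, and we use Lemma \ref{sphere}. If $k$ is not exceptional, there is $a\in H^k(M)$ with $s^*z-\pi^*a\in N^k(SM)$. Then (\ref{test}) gives $\pi^\sharp u=\pi^\sharp\sigma(a)$, and so $u=\sigma(a)$.

Let $k$ be exceptional. Then $k>m$, so every class $z\in H^k(Y)$ satisfies $\iota_i^*z=0$ and the discussion above applies to it without modification. If $s^*z=0$, then (\ref{test}) gives $u=0$, hence $z\in N^k(Y)$. Since $\dim H^k(SM)=1$, the $\Sy_n$-module $H^k(Y)/N^k(Y)$ has dimension at most one. By Proposition \ref{types} it is zero.
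\end{proof}

\begin{proof}[Proof of Theorem \ref{nonformal}]
Let $k$ be the least degree with $R^k\neq H^k(Y)$. By Proposition \ref{new}, $0<k\leq3m-2$. By Proposition \ref{hidden}, there is a class $z\in N^k(Y)$ which is not in $R^k$. All classes of smaller degree belong to the subalgebra $R^*$, so every decomposable class of degree $k$ lies in $R^k$. Thus $z$ is indecomposable. By Lemma \ref{crit} a), $Y$ is not formal.
\end{proof}

\begin{rem}
Proposition \ref{hidden} also restricts the Hurewicz map. Since $N^*(S^k)=0$, a sphere in $F(M,n)$ is rationally null-homologous as soon as its $n$ projections to $M$ are.
\end{rem}

\section{The formal configuration spaces}\label{sec5}

For the standard spheres the cohomology of the configuration spaces is described in \cite{FZ}, and in the simply connected case the next result can also be derived from \cite{Id}. We give a direct proof which allows any fundamental group.

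\begin{prop}\label{spheres}
If $M$ is closed and $H^*(M)\cong H^*(S^m)$, then $F(M,n)$ is formal for every $n$.
\end{prop}
\begin{proof}
The complement of a point in $M$ is rationally acyclic. So for $n\leq2$ the space $F(M,n)$ has the cohomology of a sphere, and it is formal. Let $n\geq3$. We will apply Lemma \ref{crit} b).

\smallskip
\emph{a) The comparison map.} Let $P\to M$ be the bundle of oriented orthonormal frames, regarded as isometries $\phi:\R^m\to T_yM$. Fix an open ball $U\subset\R^m\setminus\{0\}$, centred on the first coordinate axis, all of whose vectors are shorter than the injectivity radius of $M$. Define
$$\Theta:P\times F(U,n-1)\to F(M,n),$$
$$\Theta(\phi;\xi_2,\ldots,\xi_n)=(y,\exp\phi(\xi_2),\ldots,\exp\phi(\xi_n)).$$
This is a map of bundles over $M$, where $F(M,n)$ is fibred by $p_1$. Let $\A=H^*(F(U,n-1))$ be the Arnold algebra, with generators $G_{ij}$, $2\leq i<j\leq n$.

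For a fixed frame, the map $F(U,n-1)\to F(M\setminus\{y\},n-1)$ comes from an open embedding of rationally acyclic manifolds. It induces an isomorphism of Kri\v{z} algebras, and hence an isomorphism in cohomology. So the cohomology of the fibre of $p_1$ is $\A$, and it injects into the cohomology of the fibre $SO(m)\times F(U,n-1)$. The monodromy on the latter is trivial, because $SO(m)$ is connected. Therefore the monodromy of $p_1$ is trivial.

\smallskip
\emph{b) The cohomology of $F(M,n)$.} The Serre spectral sequence of $p_1$ has the two columns $\A$ and $w\A$. Its only differential is $a\mapsto w\,\partial a$, where $\partial$ is a derivation of $\A$ with $\partial G_{ij}\in\Q$.

If $m$ is odd, then $0=\partial(G_{ij}^2)=2(\partial G_{ij})G_{ij}$, so $\partial=0$. We put $\B=\A$.

If $m$ is even, the three relations $p_i^*(w)+p_j^*(w)=0$ on $F(M,3)$ give $p_1^*(w)=0$. Hence $\partial G_{23}\neq0$ for $n=3$, and by naturality for all $n\geq 3$. Let $g$ be the multiple of $G_{23}$ with $\partial g=1$. We have $\partial^2=0$, $g^2=0$ and $a=\partial(ga)+g\,\partial a$ for all $a\in\A$. It follows that $\ker\partial$ maps isomorphically onto $\A/(G_{23})$. We put $\B=\A/(G_{23})$.

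In both cases
\begin{equation}\label{count}
\dim H^*(F(M,n))=2\dim\ker\partial=2\dim\B,
\end{equation}
and the restriction to the fibre, followed by the projection $\A\to\B$, is surjective.

\smallskip
\emph{c) An odd class.} If $m$ is odd, put $T=M$, $\tau=w$ and $\gamma=p_1^*(w)$.

If $m$ is even, put $T=SM$. By b), $F(M,3)$ has the cohomology of $S^{2m-1}$. Let $\gamma$ denote a generator of degree $2m-1$, and also its pullback to $F(M,n)$ along the first three points. Choose distinct $\xi_2,\xi_3\in U$ on the first axis. For $n=3$, the map $\Theta(-;\xi_2,\xi_3)$ factors as
$$P\longrightarrow T\longrightarrow F(M,3),$$
where the first arrow takes the first vector of a frame. The second arrow is a map of bundles over $M$, and both fibres have the cohomology of $S^{m-1}$. The class $G_{23}$ has non-zero transgression, so its pullback to the fibre of $T$ is not zero. Hence the second arrow is an isomorphism in cohomology. Let $\tau\in H^{2m-1}(T)$ be the image of $\gamma$.

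In both cases $H^*(T)=\Lambda(\tau)$ with $|\tau|$ odd, and $P\to T$ is a principal bundle with group $SO(m)$ or $SO(m-1)$. Its rational characteristic classes have even degree, so they vanish. Hence $H^*(P)=\Lambda(\tau,\tau_1,\ldots,\tau_r)$ is an exterior algebra on odd generators, and $P$ is formal. The space $F(U,n-1)$ is formal by \cite{Ar}, \cite{Ko}, \cite{LV} and (S3). So the product $P\times F(U,n-1)$ is formal.

\smallskip
\emph{d) The retraction.} Let $\rho:H^*(P)\otimes\A\to\Lambda(\tau)\otimes\B$ send $\tau_1,\ldots,\tau_r$ to zero and project $\A$ onto $\B$. Then $\rho\Theta^*(\gamma)=\tau\otimes1$. This is clear for $m$ odd. For $m$ even, $\gamma$ involves only the first three points, so by c) we have $\Theta^*(\gamma)\in\tau\otimes1+H^*(P)\otimes G_{23}$.

Modulo $\tau$, the morphism $\rho\Theta^*$ is the surjection onto $\B$ found in b). Since its image contains $\tau$, and $\tau^2=0$, the morphism $\rho\Theta^*$ is surjective. By (\ref{count}) it is an isomorphism, and Lemma \ref{crit} b) applies.
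\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A rational homology sphere is covered by Proposition \ref{spheres}. Any other closed $M$ satisfies $(*)$, and Theorem \ref{nonformal} applies.
\end{proof}

The case of two points goes back to \cite{LS} for $2$-connected manifolds. We include it only to complete the lists.

\begin{proof}[Proof of Corollary \ref{lists}]
A projective variety is formal \cite{DGMS} and has $H^2\neq0$, so the only rational homology sphere among projective varieties is $\C P^1$. By Theorem \ref{main} and Proposition \ref{spheres}, it remains to treat $n=2$ when $M$ is not a rational homology sphere. In case b) this implies $m\geq4$.

Write $H=H^*(M)$. In $E(M,2)=(H\otimes H)\oplus H\cdot G_{12}$, the differential of $p_1^*(a)G_{12}$ contains the term $\pm a\otimes w$. So $d$ is injective on the second summand, and
$$E(M,2)\longrightarrow (H\otimes H)/(\Delta)=H^*(F(M,2))$$
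is a quasi-isomorphism. The algebra $E(M,2)$ is a rational model of $F(M,2)$ for $M$ projective \cite{Kr}. It gives a real model for $M$ formal, simply connected and of dimension at least four: this is the main theorem of \cite{Id}, applied to the Poincar\'{e} duality model $H\otimes\R$. In both cases $F(M,2)$ is formal.

Conversely, suppose that $F(M,2)$ is formal. Let $\zeta\in\C$ be a root of the polynomial $\sum_i(-\zeta)^i\dim H^i$. The algebra morphism $a\otimes b\mapsto\zeta^{|b|}ab$ sends $\Delta$ to $\pm\sum_i(-\zeta)^i\dim H^i\cdot w=0$. It therefore induces a left inverse $H^*(F(M,2);\C)\to H^*(M;\C)$ of $p_1^*$. By Lemma \ref{crit} b), $M$ is formal.
\end{proof}

\section{An example: $F(\C P^2,3)$}

The cohomology algebra of this space is computed in \cite{AB}. We exhibit the obstruction to formality directly in the Kri\v{z} model. Here $x_i^3=0$ and $dG_{ij}=x_i^2+x_ix_j+x_j^2$. Consider the invariant class $\ell=x_1+x_2+x_3$ and the classes $u_i=3x_i-\ell$, which span the standard representation of $\Sy_3$.

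\begin{prop}
The Massey product $\langle \ell,u_1,u_2u_3\rangle\subset H^7(F(\C P^2,3))$ is defined and does not contain zero.
\end{prop}
\begin{proof}
Put $\mu=\sum_{i\neq j}x_i^2x_j$. The invariants (\ref{inv}) satisfy $d\alpha=\mu$ and $d\beta=\mu+3x_1x_2x_3$. Expanding the products gives
$$\ell u_1=d(G_{12}+G_{13}-2G_{23}),\qquad u_1u_2u_3=12x_1x_2x_3-3\mu=d(4\beta-7\alpha).$$
So the Massey product is the class of
$$c=(G_{12}+G_{13}-2G_{23})u_2u_3-\ell(4\beta-7\alpha)$$
modulo $\ell H^5+H^3u_2u_3$. Consider the morphism to the model of the unit tangent bundle
$$\lambda:E(\C P^2,3)\to\big(\Q[x]/(x^3)\otimes\Lambda(t),\ dt=3x^2\big),\qquad x_i\mapsto x,\quad G_{ij}\mapsto t.$$
We find $\lambda(c)=27x^2t$. This is not a coboundary, since the target is zero in degree $6$. On the other hand, $\lambda(u_i)=0$. Moreover $\lambda$ is $\Sy_3$-invariant and the degree $5$ is exceptional, so $\lambda$ vanishes on $H^5$ by Proposition \ref{types}. Thus $\lambda$ kills the indeterminacy but not the class of $c$.
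\end{proof}

\end{document}
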